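\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Local Maximum Principle and Partial Regularity for Quasi-linear Backward Stochastic Partial Differential Equations}
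\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the De Giorgi--Nash problem for quasi-linear backward stochastic partial differential equations (BSPDEs) with bounded measurable coefficients in $n$ space variables. The answer depends on the constant $\varrho>1$ in the super-parabolicity condition $2a-\varrho\sigma\sigma^*\geq\lambda I$. If $\varrho\geq n-1$, then at almost every time every weak solution is locally bounded, and is continuous outside a set of zero $(n-2)$-dimensional Hausdorff measure. For bounded solutions $\varrho\geq n/2$ is enough. In particular, in the plane weak solutions are continuous at almost every time. Counterexamples show that both thresholds and the dimension $n-2$ are optimal, and that there is no interior H\"older estimate even in the plane. The main tool is a De Giorgi iteration whose truncation levels are random and are fixed ahead of time.
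\end{abstract}

AMS Subject Classification: 60H15; 35R60; 35B65

Keywords: Backward stochastic partial differential equation, De Giorgi iteration, Local maximum principle, Partial regularity

\section{Introduction}

Our subject is the interior regularity of weak solutions $(u,v)$ to the quasi-linear BSPDE
\begin{equation}\label{eq}
\left\{\begin{aligned}
-du={}&\Big[\partial_{x_j}\big(a^{ij}\partial_{x_i}u+\sigma^{jr}v^r+f^j(t,x,u,\nabla u,v)\big)+b^j\partial_{x_j}u+cu+\varsigma^rv^r\\
&\quad+g(t,x,u,\nabla u,v)\Big]\,dt-v^r\,dW^r_t,\qquad (t,x)\in Q:=[0,T]\times\cO;\\
u(T)={}&G.
\end{aligned}\right.
\end{equation}
Repeated indices are summed, $\cO$ is a bounded $C^1$ domain of $\bR^n$, and $W$ is a Brownian motion in $\bR^m$. The coefficients are random and only measurable in $(\omega,t,x)$. The equation is super-parabolic. For linear equations this means that
\begin{equation}\label{super}
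2a-\varrho\,\sigma\sigma^*\geq\lambda I\qquad\text{for some }\varrho>1\text{ and }\lambda>0.
\end{equation}

Such equations are the adjoint equations of filtering and of partially observed control \cite{Ben,Zhou}, and they arise in dynamic programming with random coefficients \cite{Peng}. With deterministic data one has $v=0$, and the basic regularity result is due to De Giorgi \cite{DeG}, Nash \cite{Nash} and, in the quasi-linear case, Aronson and Serrin \cite{AS}.

\begin{thm}\label{thm DGN}
Weak solutions of the deterministic equation \eqref{eq} are locally bounded and locally H\"older continuous.
\end{thm}

Qiu and Tang \cite{QT} brought De Giorgi's method to BSPDEs. Their local maximum principle contains the following statement.

\begin{thm}\label{thm QT}
Let $(u,v)$ be a weak solution of \eqref{eq} such that $u$ has continuous paths in $L^2(\cO)$ and
$$\|u(t)\|^2_{L^2(\cO)}+E\Big[\int_t^T\!\!\int_\cO(|\nabla u|^2+|v|^2)\,dxd\tau\,\Big|\,\sF_t\Big]$$
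is bounded by a deterministic constant. Then $u$ is bounded on $\Omega\times Q'$ for each compact $Q'\subset[0,T)\times\cO$.
\end{thm}

Two questions separate Theorem \ref{thm QT} from Theorem \ref{thm DGN}. The first is whether a general weak solution, which is only square integrable in $\omega$, is locally bounded in space. The second is H\"older continuity, which is named in \cite{QT} as the intended application of the maximum principle.

The maximum principle has since been extended to reflected equations \cite{QW,FHQ}. Schauder estimates were obtained by Tang and Wei \cite{TW} and, for general random coefficients, by Li, Tang and Ye \cite{LTY}, who assume $a\in C^\alpha$ and $\sigma\in C^{1+\alpha}$ in space. For \emph{forward} equations with measurable coefficients, moment bounds for the supremum hold under the usual parabolicity condition; see Denis, Matoussi and Stoica \cite{DMS} and Dareiotis and Gerencs\'er \cite{DG}.

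We answer both questions at almost every time. In contrast with the works above, the size of $\varrho$ is decisive. Put
\begin{equation}\label{crit}
\varrho^*(q):=\frac n2+\frac{n-2}{2(q-1)},\quad 2\leq q\leq\infty,\qquad\text{so that}\quad \varrho^*(2)=n-1,\quad\varrho^*(\infty)=\frac n2.
\end{equation}
\begin{itemize}
\item If $q<\infty$ and $\varrho\geq\varrho^*(q)$, then every weak solution with $E\|u\|^q_{L^2(Q)}<\infty$ belongs locally to $L^q(\Omega\times(0,T);L^\infty_x)$, with a scale invariant estimate (Theorem \ref{thm max}).
\item Suppose that $\varrho\geq n-1$, or that $\varrho\geq n/2$ and $u$ is as in Theorem \ref{thm QT}. Then for almost every $(\omega,t)$ the discontinuities of $u(t)$ form an $\cH^{n-2}$-null set, and $u(t)$ is pointwise H\"older continuous outside a set of dimension at most $n-2$ (Theorem \ref{thm partial}). For $n=2$ this puts no restriction on $\varrho$.
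\item If $\varrho<\varrho^*(q)$, then a solution with $q$ moments can be unbounded (for $q=\infty$, discontinuous) near all points of a set of almost full Lebesgue measure (Theorem \ref{thm sharp}).
\item However large $\varrho$ is, for $n\geq3$ a bounded solution can be discontinuous on a set of dimension $n-2$ throughout a time interval. For $n=2$ there is no interior H\"older estimate (Theorem \ref{thm dim}).
\end{itemize}
Thus a scalar BSPDE has a partial regularity theory resembling that of elliptic systems \cite{GM}. Unlike \cite{QT}, we take the lower order coefficients and the free terms to be bounded. The coefficients in our counterexamples are random.

The positive results rest on two observations. First, up to localization errors, $\|u(t)\|_{L^s}^q$ is a submartingale when $s-1\leq\varrho(q-1)$. This is the relation between exponents in Nelson's hypercontractivity theorem \cite{Nel}; parabolicity conditions depending on the moment were found for forward equations by Brze\'zniak and Veraar \cite{BV}. Second, a martingale independent of $x$ does not in general solve \eqref{eq}, because of the term $\partial_{x_j}(\sigma^{jr}v^r)$. So a truncation level must be known at the beginning of the time interval on which it is used. We take for it a multiple of a running maximum, which can be much too low on only a few of the intervals. When the scale shrinks by a factor $\theta$, this gains $\theta^2$ in time and loses $\theta^{-nq/s}$ in space. The balance of the two is \eqref{crit}.

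Section 2 contains the assumptions and the facts that we take from \cite{QT}. Section 3 is devoted to an energy estimate with mixed exponents and an inequality of Poincar\'e type. The local maximum principle and the partial regularity theorem are proved in Section 4, and the counterexamples are built in Section 5.

\section{Preliminaries}

Let $(\sF_t)_{t\geq0}$ be the augmented natural filtration of $W$ on a complete probability space $(\Omega,\sF,P)$, and write $E_t:=E[\,\cdot\,|\sF_t]$. All random fields are predictable, and martingales are taken in their continuous versions. We put $z_+:=\max\{z,0\}$ and
$$Q_r(t,x):=[t,t+r^2]\times B_r(x),\qquad [w]_{\ell;D}:=\Big(\frac1{|D|}\int_D|w|^\ell\Big)^{1/\ell},$$
where $D$ is a ball or a cylinder. No expectation is included in $[w]_{\ell;D}$. A cylinder $Q_r(t,x)$ is \emph{admissible} if $r\leq1$ and its closure lies in $[0,T)\times\cO$. Suprema and oscillations of measurable functions of $x$ are essential ones. The \emph{singular set} of such a function $w$ is
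$$\Sigma(w):=\Big\{x:\ \lim_{r\to0}\,\osc_{B_r(x)}w>0\Big\}.$$
It is empty exactly when $w$ has a continuous version. Hausdorff measure and dimension are denoted by $\cH^d$ and $\dim$.

We write \eqref{eq} as $-du=(\dv\sA+\sB)\,dt-v\,dW$. Here, omitting $(\omega,t,x)$,
$$\sA^j(z,\xi,\eta):=a^{ij}\xi_i+\sigma^{jr}\eta^r+f^j(z,\xi,\eta),\qquad \sB(z,\xi,\eta):=b\cdot\xi+cz+\varsigma\cdot\eta+g(z,\xi,\eta).$$
The first two of the following assumptions are those of \cite{QT}.

\medskip
$(\cA1)$ {\it The function $g$ is Lipschitz in $(z,\xi,\eta)$ with constant $L$, and}
$$|f(z,\xi,\eta)-f(z',\xi',\eta')|\leq L|z-z'|+\tfrac\kappa2|\xi-\xi'|+\beta^{1/2}|\eta-\eta'|.$$

$(\cA2)$ {\it We have $|a|+|\sigma|\leq\Lambda$ and $2a-\varrho_0\sigma\sigma^*\geq\lambda I$, where $\varrho_0>1$ and $\lambda>\kappa+\frac{\varrho_0}{\varrho_0-1}\beta$.}

\medskip
$(\cA3)$ {\it We have $|b|+|c|+|\varsigma|\leq\Lambda$ and $|f(0,0,0)|+|g(0,0,0)|\leq K_0$.}

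\medskip
$(\cA4)_\varrho$ {\it We have $\varrho>1$, and there is $\lambda_0>0$ such that for all $\xi$ and $\eta$}
$$2\xi\cdot\big(\sA(0,\xi,\eta)-\sA(0,0,0)\big)+\varrho^{-1}|\eta|^2\geq\lambda_0|\xi|^2.$$

\begin{rmk}\label{rmk ass}
For linear equations, minimizing in $\eta$ shows that $(\cA4)_\varrho$ is \eqref{super}. In general, Young's inequality shows that $(\cA1)$ and $(\cA2)$ imply $(\cA4)_\varrho$ whenever $\varrho_0^{-1}+\beta/(\lambda-\kappa)<\varrho^{-1}<1$, and such $\varrho$ exist. The same computation gives, for some $\lambda'>0$,
\begin{equation}\label{mono}
\begin{split}
&2(\xi-\xi')\cdot\big(\sA(z,\xi,\eta)-\sA(z',\xi',\eta')\big)+|\eta-\eta'|^2\\
&\qquad\geq\lambda'\big(|\xi-\xi'|^2+|\eta-\eta'|^2\big)-C|z-z'|^2.
\end{split}
\end{equation}
\end{rmk}

By the \emph{structure} we mean $n$ and the constants in these assumptions, except $K_0$.

\begin{defn}
A weak solution of \eqref{eq} is a predictable pair $(u,v)$ with $u,\nabla u,v\in L^2(\Omega\times Q)$ which satisfies the equation when tested against functions in $C_c^\infty(\cO)$. No lateral boundary condition is imposed.
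\end{defn}

We use the following known facts.

\begin{lem}\label{lem known}
{\rm(a)} {\rm(\cite{KR}, \cite[Section 3]{QT})} Suppose that $-dU=(\dv h+h^0)\,dt-V\,dW$ weakly, with $U,\nabla U,V,h,h^0\in L^2(\Omega\times Q)$. Then $U$ has continuous paths in $L^2_{\rm loc}(\cO)$. Let $\zeta(t,x)$ be smooth and compactly supported in $x$. Let $\phi(z)=z_+^2$, or let $\phi\in C^2(\bR)$ with $\phi''$ bounded and $\phi(0)=\phi'(0)=0$. Then
\begin{align*}
d\int\zeta^2\phi(U)\,dx=\int\Big[&\zeta^2\phi''(U)\big(\nabla U\cdot h+\tfrac12|V|^2\big)+\phi'(U)\big(2\zeta\nabla\zeta\cdot h-\zeta^2h^0\big)\\
&+2\zeta\,\partial_t\zeta\,\phi(U)\Big]dx\,dt+\int\zeta^2\phi'(U)V\,dx\,dW.
\end{align*}

{\rm(b)} {\rm(\cite[Sections 4 and 5.1]{QT})} Under $(\cA1)$--$(\cA3)$, equation \eqref{eq} with $G=0$ has a weak solution which vanishes on the lateral boundary and satisfies $u\in L^\infty(\Omega\times Q)$.
\end{lem}

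\section{Auxiliary results}

We begin by choosing exponents. Note that $\varrho\geq\varrho^*(q)$ is equivalent to $nq\leq2(1+\varrho(q-1))$.

\begin{lem}\label{lem exp}
Let $(\cA1)$--$(\cA3)$ and $(\cA4)_\varrho$ hold. Then $(\cA4)_{\bar\varrho}$ holds for some $\bar\varrho>\varrho$. If $2\leq q<\infty$ and $\varrho\geq\varrho^*(q)$, there are $\lambda_1>0$ and exponents
$$1<p_0<p<q<s,\qquad nq<2s,$$
such that, with $\mu:=(p_0-1)/(s-1)$,
\begin{equation}\label{struct}
\begin{split}
2\xi\cdot\sA(z,\xi,\eta)+\mu|\eta|^2&\geq\lambda_1(|\xi|^2+|\eta|^2)-C(|z|+K_0)^2,\\
|\sA(z,\xi,\eta)|+|\sB(z,\xi,\eta)|&\leq C(|\xi|+|\eta|+|z|+K_0).
\end{split}
\end{equation}
All these constants depend only on $q$ and the structure.
\end{lem}

\begin{proof}
The quantity $2\xi\cdot(\sA(0,\xi,\eta)-\sA(0,0,0))$ is at least $\lambda_0|\xi|^2-|\eta|^2/\varrho$. By Lipschitz continuity it is also at least $-C|\xi|^2-|\eta|^2/(2\varrho)$. A convex combination with a small weight on the second bound gives $(\cA4)_{\bar\varrho}$. Then \eqref{struct} holds for any fixed $\mu\in(1/\bar\varrho,1/\varrho)$. Take $p_0<q$ so close to $q$ that $s:=1+(p_0-1)/\mu>1+\varrho(q-1)$, and take $p\in(p_0,q)$.
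\end{proof}

These exponents are kept until the end of Section 4.1. We put $\chi:=1+2/n$ and, for a level $k$,
$$k^{[r]}:=k+r(|k|+K_0).$$
Raising a level in this way absorbs the lower order terms.

\begin{lem}\label{lem energy}
Under the assumptions of Lemma \ref{lem exp}, let $Q_r=Q_r(t,x)$ be admissible, and let $(u,v)$ be a weak solution with $u$ bounded on $\Omega\times Q_r$. Let $k$ be bounded and $\sF_t$-measurable, and put $w:=(u-k)_+$ and $\tilde w:=(u-k^{[r]})_+$. Then for $\ell\in[2,s]$ and $\nu\in\{p,q\}$,
\begin{equation}\label{energy}
E_t\Big(\sup_{t\leq\tau\leq t+r^2/4}[\tilde w(\tau)]^\nu_{\ell;B_{r/2}(x)}+[\tilde w]^\nu_{\chi\ell;Q_{r/2}(t,x)}\Big)\leq C\,E_t\,[w]^\nu_{\ell;Q_r},
\end{equation}
where $C$ depends only on $q$ and the structure.
\end{lem}

\begin{proof}
Brownian scaling maps $Q_r$ onto $Q_1(0,0)$. It replaces $v,\sA,\sB$ by $rv,r\sA,r^2\sB$, and $|z|+K_0$ in \eqref{struct} by $r(|z|+K_0)$. On $\{\tilde w>0\}$ we have $w\geq r(|k|+K_0)$, and so $r(|u|+K_0)\leq2w$.

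Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $Q_{1/2}$, and zero near $\partial B_1$ and near time $1$. Let $\phi(z)=z_+^\ell$, evaluated below at $u-k^{[r]}$, and set
$$Y:=\int\zeta^2\phi\,dx,\qquad \Phi:=\int\zeta^2\phi''|v|^2dx,\qquad\Psi:=\int\zeta^2|\nabla\tilde w^{\ell/2}|^2dx.$$
Since $u$ is bounded, Lemma \ref{lem known}(a) applies. Together with \eqref{struct} and Young's inequality it gives $dY=\beta_\tau\,d\tau+\eta_\tau\,dW$, where
$$\beta_\tau\geq\frac{1-\mu}2\Phi+c_0\Psi-C_0\int_{B_1}w^\ell dx,\qquad|\eta_\tau|^2\leq\frac{\ell}{\ell-1}Y\Phi,$$
with $c_0>0$. The last bound follows from the Cauchy--Schwarz inequality and $(\phi')^2=\frac\ell{\ell-1}\phi\phi''$. For $\delta>0$ let
$$X_\tau:=\delta+Y_\tau+C_0\int_0^\tau\!\!\int_{B_1}w^\ell,\qquad X^*:=\sup_{\tau\leq1}X_\tau.$$
Then $X$ is a bounded positive submartingale, and $X_1=\delta+C_0\int_{Q_1}w^\ell$. Put $\gamma:=\min\{1,p_0/\ell\}$. Since
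$$(1-\gamma)\frac\ell{\ell-1}=\Big(1-\frac{p_0-1}{\ell-1}\Big)_+\leq1-\mu,$$
It\^o's formula shows that $X^\gamma$ is still a submartingale. As $\nu/(\ell\gamma)\geq p/p_0>1$, Doob's inequality gives
\begin{equation}\label{doob}
E_0(X^*)^{\alpha}\leq CE_0X_1^{\alpha},\qquad\alpha:=\nu/\ell.
\end{equation}

Write $X=X_0+A+M$ with $M=\int\eta\,dW$. Then $A$ is increasing and $A_1\geq c_0\int_0^1\Psi$. It\^o's formula for $X^2$ gives $\langle M\rangle_1\leq(X^*)^2+2|\int_0^1X\,dM|$. By the Burkholder--Davis--Gundy inequality,
$$E_0\langle M\rangle_1^{\alpha/2}\leq CE_0(X^*)^\alpha+CE_0\big((X^*)^{\alpha/2}\langle M\rangle_1^{\alpha/4}\big).$$
After localization the last term can be absorbed. Since $A_1\leq X^*+|M_1|$, we get $E_0A_1^\alpha\leq CE_0(X^*)^\alpha$. Finally, the Gagliardo--Nirenberg inequality for $\tilde w^{\ell/2}$ on $B_{1/2}$ gives, path by path,
$$[\tilde w]^\ell_{\chi\ell;Q_{1/2}}\leq C(X^*+A_1).$$
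Use \eqref{doob} and let $\delta\to0$.
\end{proof}

The next lemma compares $u$ with levels known in advance. Fix $T'<T$, a compact set $F\subset\cO$, a number $\vartheta\in(0,1)$, and a nonnegative $\psi\in C_c^\infty(B_1)$ with integral one. For small $R$ put $r:=\vartheta R$ and $t_i:=ir^2$, $0\leq i\leq T'/r^2$. Let $\{x_j\}$ be a maximal $r/2$-separated subset of $F$. The cylinders $Q_{ij}:=Q_R(t_i,x_j)$ have bounded overlap, and there are $O(R^{-n-2})$ of them. Define
\begin{gather*}
\psi_j(x):=R^{-n}\psi\Big(\frac{x-x_j}R\Big),\qquad k_{ij}:=\int u(t_i)\psi_j\,dx,\\
\Theta(R,\eps):=R^n\sum_{i,j}E\,\big[(|u-k_{ij}|-\eps)_+\big]^2_{2;Q_{ij}}.
\end{gather*}

\begin{lem}\label{lem poincare}
Let $(\cA1)$--$(\cA3)$ hold and let $(u,v)$ be a weak solution. As $R\to0$, the quantity $\Theta(R,0)$ stays bounded, and $\Theta(R,\eps)\to0$ for each $\eps>0$.
\end{lem}

\begin{proof}
The potential form of Poincar\'e's inequality and the equation tested with $\psi_j$ give, almost everywhere in $Q_{ij}$,
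\begin{align*}
|u(t,x)-k_{ij}|\leq{}&C\int_{B_R(x_j)}\frac{|\nabla u(t,y)|}{|x-y|^{n-1}}\,dy+\frac C{R^{n+1}}\int_{Q_{ij}}(|\sA|+|\sB|)\\
&+\Big|\int_{t_i}^t\!\int v\psi_j\,dy\,dW\Big|.
\end{align*}
Let $e:=|\nabla u|+|v|+|\sA|+|\sB|\in L^2(\Omega\times Q)$ and $N\geq0$. Split each of the four fields into its parts on $\{e\leq N\}$ and on $\{e>N\}$. This gives $|u-k_{ij}|\leq U'+U''$, where, by Young's inequality for convolutions and the Burkholder--Davis--Gundy inequality,
$$E[U']^4_{4;Q_{ij}}\leq C(NR)^4,\qquad E[U'']^2_{2;Q_{ij}}\leq CR^{-n}E\int_{Q_{ij}}e^21_{\{e>N\}}.$$
The choice $N=0$ proves the first assertion. For $\eps>0$ we have $(|u-k_{ij}|-\eps)_+\leq\eps^{-1}(U')^2+U''$. Hence
$$\Theta(R,\eps)\leq C\eps^{-2}N^4R^2+CE\int_Qe^21_{\{e>N\}}.$$
Let $R\to0$ and then $N\to\infty$.
\end{proof}

\section{Regularity of weak solutions}

\subsection{The local maximum principle}

\begin{thm}\label{thm max}
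Let $(\cA1)$--$(\cA3)$ and $(\cA4)_\varrho$ hold, with $2\leq q<\infty$ and $\varrho\geq\varrho^*(q)$. There are $\vartheta\in(0,1)$ and $C_*$, depending only on $q$ and the structure, with the following property. Let $(u,v)$ be a weak solution with $E\|u\|^q_{L^2(Q)}<\infty$, let $Q_R=Q_R(t_0,x_0)$ be admissible, and let $k\in L^q(\Omega,\sF_{t_0})$. Then
\begin{equation}\label{max}
\frac1{R^2}E\int_{t_0}^{t_0+\vartheta^2R^2}\Big(\sup_{B_{\vartheta R}(x_0)}u(t)-k-C_*R(|k|+K_0)\Big)_+^q\,dt\leq C_*E\,[(u-k)_+]^q_{2;Q_R}.
\end{equation}
\end{thm}

The pair $(-u,-v)$ solves an equation with the same structure. Taking $k=0$ and using a covering, we obtain the following.

\begin{cor}\label{cor max}
Under the same assumptions, for $T'<T$ and $\cO'\Subset\cO$,
$$E\int_0^{T'}\|u(t)\|^q_{L^\infty(\cO')}\,dt\leq C\big(E\|u\|^q_{L^2(Q)}+K_0^q\big).$$
In particular, if $\varrho\geq n-1$, every weak solution satisfies $u(t)\in L^\infty_{\rm loc}(\cO)$ for almost every $(\omega,t)$.
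\end{cor}

\begin{proof}[{\bf Proof of Theorem \ref{thm max}}]
In Steps 1--4 we assume that $k$ is bounded and that $u$ is bounded on $\Omega\times Q_R$. These bounds do not enter the constants. They imply that $u$ has continuous paths in $L^s(B_R(x_0))$ on $[t_0,t_0+R^2]$.

\medskip
\textbf{Step 1. From $L^2$ to $L^s$.} Apply Lemma \ref{lem energy} with $\nu=q$ on the cylinders $Q_{2^{-j}R}(t_0,x_0)$, with $\ell=\min\{2\chi^j,s\}$ for $j=0,1,\dots$, and stop after the first application with $\ell=s$. This yields a radius $r_0=\vartheta R$ and an $\sF_{t_0}$-measurable level $k_0$ with $k\leq k_0\leq k+CR(|k|+K_0)$ such that
\begin{equation}\label{start}
E\sup_{t_0\leq t\leq t_0+4r_0^2}[(u(t)-k_0)_+]^q_{s;B_{2r_0}(x_0)}\leq CE\,[(u-k)_+]^q_{2;Q_R}.
\end{equation}

\textbf{Step 2. The levels.} Let $\theta\leq1/4$ be the reciprocal of an integer, to be chosen in Step 4. Define $H$ and $A$ by
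$$H:=\theta^{-1-n/s},\qquad A^{\chi-1}:=\theta^{-1-(n+2)/s}H^\chi.$$
Put $r_l:=\theta^lr_0$. Let $\cD_l$ be the partition of $I_0:=[t_0,t_0+r_0^2)$ into intervals of length $r_l^2$, and let $t_I$ denote the left endpoint of $I$. We attach to each $I\in\cD_l$ a bounded $\sF_{t_I}$-measurable level $k_I$, starting from $k_{I_0}:=k_0$.

Given $k_I$, define for $t\in I^*:=[t_I,t_I+3r_l^2]$
\begin{align*}
y_I(t)&:=\sup_{x\in B_{r_0}(x_0)}[(u(t)-k_I)_+]_{s;B_{r_l}(x)},& e_I&:=\sup_{I^*}y_I,\\
M_I(t)&:=\sup_{t_I\leq\tau\leq t}(E_\tau e_I^p)^{1/p},& S_I&:=\sup_{I^*}M_I.
\end{align*}
The processes $y_I$ and $M_I$ are continuous and adapted, $M_I$ is nondecreasing, and $y_I\leq M_I$. Since $p<q$, Doob's inequality gives
\begin{equation}\label{Se}
e_I\leq S_I,\qquad ES_I^q\leq CEe_I^q.
\end{equation}
For $J\in\cD_{l+1}$ with $J\subset I$, we set
$$k_J':=k_I^{[r_l]}+AM_I(t_J),\qquad k_J:=(k_J')^{[2r_{l+1}]}.$$

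\textbf{Step 3. The recursion.} We claim that
\begin{equation}\label{rec}
\sum_{J\in\cD_{l+1},\,J\subset I}ES_J^q\leq C_1\theta^{-nq/s}ES_I^q.
\end{equation}
Here $C_1$, like every constant $C$ in this step, is independent of $\theta$.

Fix $J$ and write
$$\bar M:=M_I(t_J),\qquad\Delta_J:=M_I(t_J+7r_{l+1}^2)-M_I(t_J).$$
Fix also $t\in J^*$ and $x\in B_{r_0}(x_0)$. Then $[t,t+r_l^2]\subset I^*$. Put
$$Z:=[(u-k_J')_+]_{s;Q_{2r_{l+1}}(t,x)},\qquad N:=[(u-k_I^{[r_l]})_+]_{\chi s;Q_{r_l/2}(t,x)}.$$
Lemma \ref{lem energy} with $\ell=s$ and $\nu=p$, used at the radii $2r_{l+1}$ and $r_l$, gives
\begin{equation}\label{two}
[(u(t)-k_J)_+]^p_{s;B_{r_{l+1}}(x)}\leq CE_tZ^p,\qquad E_tN^p\leq CE_te_I^p\leq CE_tS_I^p.
\end{equation}

We bound $Z$ in two ways. Enlarging the ball at each time, and using $k'_J\geq k_I$ and $y_I\leq M_I$, we get
$$Z\leq\theta^{-n/s}(\bar M+\Delta_J).$$
Enlarging the cylinder, and using $(z-\alpha)_+\leq\alpha^{1-\chi}z_+^\chi$ with $\alpha=A\bar M$, we get
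$$Z\leq\theta^{-(n+2)/s}(A\bar M)^{1-\chi}N^\chi\qquad\text{on }\{\bar M>0\}.$$
On $\{N\leq H\bar M\}$ the second bound gives $Z\leq\theta\bar M$. This remains true when $\bar M=0$, because $N=0$ forces $Z=0$. On $\{N>H\bar M\}$ the first bound gives $Z\leq\theta N+\theta^{-n/s}\Delta_J$. Thus in all cases
$$Z\leq\theta S_I+\theta N+\theta^{-n/s}\Delta_J.$$
By \eqref{two},
$$[(u(t)-k_J)_+]^p_{s;B_{r_{l+1}}(x)}\leq CE_t\big(\theta S_I+\theta^{-n/s}\Delta_J\big)^p.$$
The random variable under $E_t$ depends on neither $t$ nor $x$. By continuity the inequality holds almost surely for all such $(t,x)$ at once. Doob's inequality and \eqref{Se} now yield
$$ES_J^q\leq C\theta^qES_I^q+C\theta^{-nq/s}E\Delta_J^q.$$
There are $\theta^{-2}$ intervals $J$, and $q\geq2$. Moreover, since $M_I$ is nondecreasing,
$$\sum_J\Delta_J^q\leq S_I^{q-1}\sum_J\Delta_J\leq7S_I^q.$$
This proves \eqref{rec}.

\medskip
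\textbf{Step 4. Summation.} Since $nq<2s$, we may fix $\theta$ so that $C_1\theta^{2-nq/s}\leq2^{-q}$. For $t\in I_0$ let $k_l(t):=k_I$ and $S_l(t):=S_I$, where $t\in I\in\cD_l$. By \eqref{start}, \eqref{Se} and \eqref{rec},
\begin{equation}\label{geom}
\frac1{r_0^2}E\int_{I_0}S_l(t)^q\,dt=\theta^{2l}\sum_{I\in\cD_l}ES_I^q\leq C2^{-lq}E\,[(u-k)_+]^q_{2;Q_R}.
\end{equation}
The definition of the levels gives $0\leq k_{l+1}-k_l\leq2r_l(|k_l|+K_0)+2AS_l$. Since $\sum_lr_l\leq2r_0$, the discrete Gronwall inequality yields
$$\sup_lk_l(t)\leq k+CR(|k|+K_0)+C\sum_lS_l(t).$$
For $x\in B_{r_0}(x_0)$, the mean of $u(t)$ over $B_{r_l}(x)$ is at most $k_l(t)+S_l(t)$. By Lebesgue's differentiation theorem,
$$\sup_{B_{r_0}(x_0)}u(t)\leq k+CR(|k|+K_0)+C\sum_lS_l(t).$$
Together with \eqref{geom}, this proves \eqref{max}.

\medskip
\textbf{Step 5. Unbounded solutions.} Let $\zeta$ be smooth, equal to $1$ near $\overline{Q_R}$, and zero near $\partial\cO$ and near $t=T$. Write $\sA[u]:=\sA(u,\nabla u,v)$ and $\sA[\zeta u]:=\sA(\zeta u,\nabla(\zeta u),\zeta v)$, and likewise for $\sB$. Then $(\zeta u,\zeta v)$ solves \eqref{eq} with zero terminal and lateral data and with $(f+h,g+h^0)$ in place of $(f,g)$, where
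$$h:=\zeta\sA[u]-\sA[\zeta u],\qquad h^0:=\zeta\sB[u]-\sB[\zeta u]-\nabla\zeta\cdot\sA[u]-u\,\partial_t\zeta.$$
The field $\mathbf h:=(h,h^0)$ vanishes near $\overline{Q_R}$, and
$$|\mathbf h|\leq CK_0+C1_{\operatorname{supp}\zeta}(|u|+|\nabla u|+|v|).$$
Apply Lemma \ref{lem known}(a) with $\phi(z)=z^2$ and a second cut-off function, equal to $1$ on $\operatorname{supp}\zeta$ and zero near $t=T$. With \eqref{struct} this gives
\begin{equation}\label{dom}
E_t\int_t^T\!\!\int_\cO|\mathbf h|^2\leq CE_t\big(\|u\|^2_{L^2(Q)}+K_0^2\big).
\end{equation}

Let $(u_N,v_N)$ be the solution given by Lemma \ref{lem known}(b) when $\mathbf h$ is replaced by $\mathbf h1_{\{|\mathbf h|\leq N\}}$. The function $u_N$ is bounded, and the pair solves the original equation near $\overline{Q_R}$. So it satisfies \eqref{max} for bounded $k$. It\^o's formula for $e^{Ct}\|u_N(t)-\zeta u(t)\|^2_{L^2(\cO)}$ and \eqref{mono} give
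$$\|u_N(t)-\zeta u(t)\|^2_{L^2(\cO)}\leq CE_t\int_t^T\!\!\int_\cO|\mathbf h|^21_{\{|\mathbf h|>N\}}.$$
Hence $u_N\to\zeta u$ in $L^2(\Omega\times Q)$. The integral over $t$ of the right side of \eqref{dom} belongs to $L^{q/2}(\Omega)$. By dominated convergence, $u_N\to\zeta u$ in $L^q(\Omega;L^2(Q))$ as well. The essential supremum is lower semicontinuous on $L^2$, so Fatou's lemma along a subsequence gives \eqref{max} for $u$. Finally, a general $k\in L^q$ is treated by truncation and Fatou's lemma.
\end{proof}

\subsection{Partial regularity}

For $n=1$, Sobolev's embedding already gives $u(t)\in C^{1/2}$ for almost every $(\omega,t)$. So let $n\geq2$.

\begin{thm}\label{thm partial}
Let $(\cA1)$--$(\cA3)$ and $(\cA4)_\varrho$ hold, and let $(u,v)$ be a weak solution of \eqref{eq}. Assume that either

{\rm(i)} $\varrho\geq n-1$; or

{\rm(ii)} $\varrho\geq n/2$, and $u$ is bounded on $\Omega\times Q'$ for each compact $Q'\subset[0,T)\times\cO$.

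\noindent Then, for almost every $(\omega,t)$,
$$\cH^{n-2}\big(\Sigma(u(t))\big)=0.$$
Moreover, for each $x$ outside a set of Hausdorff dimension at most $n-2$, there is $\alpha>0$ such that $\osc_{B_r(x)}u(t)=O(r^\alpha)$ as $r\to0$.
\end{thm}

By Remark \ref{rmk ass}, condition (i) is automatic for $n=2$. Since $\cH^0$ is the counting measure, we get the following.

\begin{cor}
Let $n=2$ and let $(\cA1)$--$(\cA3)$ hold. Then for every weak solution, $u(t)$ is continuous in $\cO$ for almost every $(\omega,t)$.
\end{cor}

\begin{proof}[{\bf Proof of Theorem \ref{thm partial}}]
In case (i) we take $q=2$. In case (ii) we shrink $Q$ so that $u$ is bounded, and we take $q<\infty$ with $\varrho^*(q)\leq\bar\varrho$, where $\bar\varrho>n/2$ comes from Lemma \ref{lem exp}. In both cases Theorem \ref{thm max} applies. We use the notation of Lemma \ref{lem poincare}, with the $\vartheta$ of that theorem.

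For $\eps\in[0,1]$ and $t\in[t_i,t_i+r^2)$ let
$$Z_j(t):=\Big(\sup_{B_r(x_j)}|u(t)-k_{ij}|-\eps-C_*R(|k_{ij}|+1+K_0)\Big)_+.$$
For $\delta>0$, call the ball $B_r(x_j)$ \emph{bad} if $Z_j(t)>\delta$. Let $N_R(t)$ be the number of bad balls. Apply \eqref{max} to $\pm u$ with the levels $\pm k_{ij}+\eps$. In case (ii) the power $q$ on the right side may be replaced by $2$, at the cost of a constant, because $u$ is bounded. Summing over $i$ and $j$, we find
\begin{equation}\label{count}
E\int_0^{T'}N_R(t)\,dt\leq C\delta^{-q}R^{2-n}\Theta(R,\eps).
\end{equation}
By Corollary \ref{cor max}, $u(t)$ is bounded near $F$ for almost every $(\omega,t)$. On $B_r(x_j)$ we have $|k_{ij}|\leq\sup|u(t)|+\sup|u(t)-k_{ij}|$. Hence, for small $R$, every ball which is not bad satisfies
\begin{equation}\label{good}
\osc_{B_r(x_j)}u(t)\leq4(\eps+\delta)+C(\omega,t)R.
\end{equation}
Note also that for each $x\in F$ the ball $B_{r/2}(x)$ lies in some $B_r(x_j)$.

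First take $\delta=\eps>0$. By \eqref{count} and Lemma \ref{lem poincare}, $R^{n-2}N_R(t)\to0$ almost everywhere along a sequence $R\to0$. By \eqref{good}, the set of $x\in F$ with $\lim_{r'\to0}\osc_{B_{r'}(x)}u(t)>9\eps$ is covered by the bad balls once $R$ is small. So this set is $\cH^{n-2}$-null. Countably many choices of $\eps$, $F$ and $T'$ give the first assertion.

Next take $\eps=0$, $R=2^{-l}$ and $\delta=R^\alpha$ with $\alpha\in(0,1)$. Let $d>n-2+q\alpha$. By \eqref{count}, $\sum_l2^{-ld}N_{2^{-l}}(t)<\infty$ almost everywhere. So the points that lie in bad balls for infinitely many $l$ form an $\cH^d$-null set. At every other point $x$ of $F$, \eqref{good} gives $\osc_{B_{r'}(x)}u(t)=O((r')^\alpha)$. Letting $\alpha\to0$ along a sequence gives the second assertion.
\end{proof}

\section{Sharpness of the results}

Our examples are linear and use a scalar Brownian motion:
\begin{equation}\label{lin}
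-du=\dv(a\nabla u+\sigma v)\,dt-v\,dW,\qquad u(T_1)=G.
\end{equation}
Here $a$ is scalar, $\sigma$ takes values in $\bR^n$, both are bounded, and \eqref{super} holds. We take $T_1\geq T$, and $G\in L^2(\Omega,\sF_{T_1})$ does not depend on $x$. We solve \eqref{lin} on a flat torus $\bT$ whose period cell contains $\overline\cO$, and then restrict the solution to $Q$. The variational theory of BSPDEs (see \cite{Zhou,QT}), which applies without change on $\bT$, provides a unique weak solution, and $u$ has continuous paths in $L^2(\bT)$.

\begin{lem}\label{lem lin}
{\rm(a)} We have $\|u(t)\|^2_{L^2(\bT)}\leq|\bT|\,E_tG^2$.

{\rm(b)} Let $\tau'\leq\tau''\leq T_1$ be stopping times. Suppose that on $[\tau',\tau'']$
$$-dU=\big(\dv(a\nabla U+\sigma V)+h\big)dt-V\,dW,$$
with $U,\nabla U,V,h$ square integrable. If $h\leq0$ on $\{U>u\}$ and $U(\tau'')\leq u(\tau'')$, then $U\leq u$ on $[\tau',\tau'']$. The same holds on any event of $\sF_{\tau'}$.

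{\rm(c)} If $\sigma_N\to\sigma$ almost everywhere and \eqref{super} holds uniformly in $N$, then the corresponding solutions $u_N$ converge to $u$ in $L^2(\Omega\times[0,T_1]\times\bT)$.
\end{lem}

\begin{proof}
By It\^o's formula and \eqref{super}, $\|u\|^2_{L^2(\bT)}$ and $\|(U-u)_+\|^2_{L^2(\bT)}$ are submartingales. This gives (a) and (b). In the same way, $E\|u_N(t)-u(t)\|^2_{L^2(\bT)}\leq CE\iint|\sigma_N-\sigma|^2|v|^2$, which tends to zero by dominated convergence.
\end{proof}

\subsection{The critical constant}

\begin{thm}\label{thm sharp}
Let $n\geq3$, $2\leq q\leq\infty$ and $1<\varrho<\varrho^*(q)$. Let $F\subset\cO$ be nonempty and compact with empty interior, and let $\eta>0$. There are bounded predictable coefficients satisfying \eqref{super} with this $\varrho$, and a weak solution of \eqref{lin}, with the following properties.

{\rm(i)} If $q<\infty$, then $E\|u\|^q_{L^2(Q)}<\infty$. For each $t\in[0,T]$, almost surely, $u(t)$ is unbounded in every neighborhood of every point of $F$.

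{\rm(ii)} If $q=\infty$, then $0\leq u\leq1$. For each $t\in[0,T]$ we have $E\,|F\setminus\Sigma(u(t))|\leq\eta$.
\end{thm}

\begin{rmk}
The measure of $F$ can be arbitrarily close to $|\cO|$. Thus the threshold in Theorem \ref{thm max} and both thresholds in Theorem \ref{thm partial} cannot be lowered.
\end{rmk}

The construction runs many sequential tests, in the sense of Wald \cite{Wald}, for a drift of size $\gamma(t-t_j)^{-1/2}$ in $W$. The critical value $\gamma=\sqrt2$ is the one familiar from Gaussian multiplicative chaos on the line \cite{Kah}. For constants $\alpha,\sigma_0>0$, $\Gamma>1$, $\gamma$ and $D$, define on $\bR^n$
\begin{gather*}
\hat a(\xi):=\alpha\big(1\vee(|\xi|\wedge\Gamma)\big)^2,\qquad\hat\sigma(\xi):=\sigma_0(|\xi|\wedge\Gamma)\frac\xi{|\xi|},\\
\cL\varphi:=\dv(\hat a\nabla\varphi+D\hat\sigma\varphi)-\tfrac12\xi\cdot\nabla\varphi+\big(\tfrac12D^2-D\gamma\big)\varphi.
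\end{gather*}
The functions $\hat a$ and $\hat\sigma$ are bounded and Lipschitz. They satisfy \eqref{super} if $2\alpha>\varrho\sigma_0^2$.

\begin{lem}\label{lem profile}
Under the assumptions of Theorem \ref{thm sharp}, there are constants as above, with $2\alpha>\varrho\sigma_0^2$ and $\gamma>\sqrt2$, and a function $\varphi\in C^\infty(\bR^n)$, such that:

{\rm(i)} if $q<\infty$, then $D>0$, $qD\gamma-\frac12q^2D^2>1$, $\max\varphi=1$, $\{\varphi>0\}=\{1<|\xi|<\Gamma\}$, and $\cL\varphi=0$ on this set;

{\rm(ii)} if $q=\infty$, then $D<0$, $\varphi\geq1$, and $\cL\varphi\leq0$ almost everywhere.
\end{lem}

\begin{proof}
(i) Take $\bar\varrho\in(\varrho,\varrho^*(q))$ and put $s:=1+\bar\varrho(q-1)$, so that $nq>2s$. Let
$$\alpha:=\frac1{2n},\qquad\sigma_0:=\frac1{\sqrt{n\bar\varrho}},\qquad D:=\frac{\sqrt{n\bar\varrho}}s,\qquad\gamma_0:=n\sigma_0+\frac D2\Big(1-\frac1{\bar\varrho}\Big).$$
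Then $qD\gamma_0-\frac12q^2D^2=nq/(2s)>1$. Choose $\gamma<\gamma_0$ with $qD\gamma-\frac12q^2D^2>1$. The left side is at most $\gamma^2/2$, so $\gamma>\sqrt2$.

For $1<|\xi|<\Gamma$ and complex $y$ we have $\cL|\xi|^{-y}=\Pi(y)|\xi|^{-y}$, where
\begin{align*}
\Pi(y)&=(n-y)(\sigma_0D-\alpha y)+\frac y2+\frac{D^2}2-D\gamma\\
&=\frac{(y-n\sigma_0D)^2}{2n}+D(\gamma_0-\gamma).
\end{align*}
The roots of $\Pi$ are $y_1\pm iy_2$ with $y_2>0$. Put $\Gamma:=e^{\pi/y_2}$. On the annulus $1\leq|\xi|\leq\Gamma$ let $\varphi$ be the positive multiple of $|\xi|^{-y_1}\sin(y_2\log|\xi|)$ with maximum $1$. Extend it smoothly by nonpositive values.

(ii) Since $\varrho<n/2$, we can choose successively $\sigma_0$, $\alpha$, $\gamma$ and $y>0$ such that
$$\frac2{n^2}<\sigma_0^2<\frac1{n\varrho},\qquad\varrho\sigma_0^2<2\alpha<\frac1n,\qquad\sqrt2<\gamma<n\sigma_0,\qquad\alpha(n+y)<\frac12.$$
Let $\psi>0$ be smooth and equal to $|\xi|^y$ for $|\xi|\geq1$. For $|\xi|>1$,
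$$\dv(\hat a\nabla\psi)-\tfrac12\xi\cdot\nabla\psi\leq-y\big(\tfrac12-\alpha(n+y)\big)\psi,\qquad|\dv(\hat\sigma\psi)|\leq\sigma_0(n+y)\psi.$$
Also, $\dv\hat\sigma$ equals $n\sigma_0$ in $B_\Gamma$ and is nonnegative outside. Fix $D<0$ with $|D|$ small. Then there are positive constants $c_1,c_2,C_1,C_2$, independent of $\Gamma$, such that
$$\cL\psi\leq-c_1\psi+C_1,\qquad\cL1\leq-c_2\ \text{ in }B_\Gamma,\qquad\cL1\leq C_2\ \text{ outside }B_\Gamma.$$
Put $\varphi:=1+(c_2/C_1)\psi$. Then $\cL\varphi\leq0$ in $B_\Gamma$. The same holds outside $B_\Gamma$ if $\Gamma$ is large, since there $\psi\geq\Gamma^y$.
\end{proof}

\begin{lem}\label{lem ball}
Let $B\subset\cO$ be a ball and let $\delta>0$. There are coefficients on $[0,T+1]\times B$, with bounds and ellipticity constants independent of $B$ and $\delta$, and an $\sF_{T+1}$-measurable $G_B\geq0$, such that the following hold.

{\rm(a)} If $q<\infty$, then $EG_B^q\leq\delta$. If $q=\infty$, then $G_B$ is the indicator of an event of probability at most $\delta$.

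{\rm(b)} Extend the coefficients to $\bT$ in any way that keeps them bounded and preserves \eqref{super}. If $u$ solves \eqref{lin} with $T_1=T+1$ and $G\geq G_B$, then
$$P\Big(\sup_Bu(t)\geq\tfrac12\Big)\geq1-\delta\qquad\text{for each }t\in[0,T].$$
\end{lem}

\begin{proof}
\textbf{Step 1. Trials.} We use parameters $H>0$, $M\in\mathbb N$ and $0<2\eps<\tau_1\leq1$. Trial number $j$ starts at $t_j:=j\eps$, for $0\leq j\leq T/\eps$. For $t\geq t_j$ put
$$\tau:=t-t_j+\eps,\qquad\Xi_j(t):=\int_{t_j}^t\frac{dW_{t'}}{\sqrt{t'-t_j+\eps}}-\gamma\log\frac\tau\eps.$$
The trial ends in \emph{failure} when $\Xi_j$ reaches $-H$. It ends in \emph{success} if $\tau$ reaches $\tau_1$ first. The stochastic integral is centered Gaussian with variance $\log(\tau/\eps)$. Hence
\begin{equation}\label{gauss}
P(\Xi_j(t)\geq-H)\leq e^{\gamma H}\Big(\frac\eps\tau\Big)^{\gamma^2/2},\qquad Ee^{z\Xi_j(t)}=\Big(\frac\eps\tau\Big)^{z\gamma-z^2/2}.
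\end{equation}
Let $G_j:=0$ in case of failure. In case of success let $G_j:=1$ if $q=\infty$, and let $G_j$ be the final value of $e^{D(\Xi_j+H)}$ if $q<\infty$. Put $G_B:=\max_jG_j$.

Choose $M$ disjoint balls of a common radius $\rho$ in $B$, indexed by the residues modulo $M$. Trial $j$ is \emph{installed} if all earlier trials with the same residue have ended by time $t_j$. While an installed trial runs, we set in its ball
$$a(t,x):=\hat a(x/\sqrt\tau),\qquad\sigma(t,x):=\hat\sigma(x/\sqrt\tau),$$
where $x$ is measured from the center of that ball. At all other points of $[0,T+1]\times B$ we set $a:=1$ and $\sigma:=0$.

\medskip
\textbf{Step 2. A subsolution.} Consider an installed trial $j$, and let
$$\Phi(t,x):=e^{D(\Xi_j(t)+H)}\varphi(x/\sqrt\tau).$$
The martingale integrand of $\Phi$ is $V=D\tau^{-1/2}\Phi$. By It\^o's formula, in the ball of the trial,
$$-d\Phi=\Big(\dv(a\nabla\Phi+\sigma V)-\tau^{-1}e^{D(\Xi_j+H)}(\cL\varphi)(x/\sqrt\tau)\Big)dt-V\,dW.$$
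In that ball we also have $\dv(a\nabla|x|^2)\leq C_3:=2(n+2)\alpha\Gamma^2$. Define
$$U:=\Phi-1\ \text{ if }q<\infty,\qquad U:=1-\Phi-\frac4{\rho^2}\big(|x|^2+C_3(\tau_1-\tau)\big)\ \text{ if }q=\infty.$$
Take $\tau_1$ so small that $\Gamma\sqrt{\tau_1}\leq\rho/2$ and $4C_3\tau_1\leq\rho^2/4$. Then $\{U>0\}\subset\{|x|<\rho/2\}$, and by Lemma \ref{lem profile} $U$ is a subsolution on $\{U>0\}$. We extend $U$ to $\bT$ by multiplying it by a cut-off function which is supported in the ball and equals $1$ for $|x|\leq\rho/2$.

At the end of the trial we have $U\leq G_j$. The variable $G_j$ is known at that time, and constants solve \eqref{lin}. So Lemma \ref{lem lin}(b) gives $u\geq0$ throughout, and $u\geq G_j$ at the end of the trial. In particular $\{U>u\}\subset\{U>0\}$. One more application of the lemma gives $u\geq U$ during the trial. Finally, there is a constant $H_0>0$, depending only on $D$ and $\varphi$, such that $\max_xU(t,x)>1/2$ whenever $\Xi_j(t)+H\geq H_0$.

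\medskip
\textbf{Step 3. Choice of the parameters.} The law of $\min_{[t_j,t_{j+1}]}\Xi_j$ depends on neither $j$ nor $\eps$. Choose $H$ so that this minimum is less than $H_0-H$ with probability at most $\delta/2$. By \eqref{gauss}, trial $j$ fails to be installed with probability at most $e^{\gamma H}\sum_{i\geq1}(iM)^{-\gamma^2/2}$. Since $\gamma^2>2$, we can choose $M$ so that this is at most $\delta/2$. Now fix $\rho$ and $\tau_1$. By Step 2, assertion (b) holds for every $\eps<\tau_1/2$.

There are at most $1+T/\eps$ trials. By \eqref{gauss}, as $\eps\to0$,
$$EG_B^q=O\big(\eps^{qD\gamma-q^2D^2/2-1}\big)\ \text{ if }q<\infty,\qquad EG_B=O\big(\eps^{\gamma^2/2-1}\big)\ \text{ if }q=\infty.$$
Both exponents are positive, so (a) holds for small $\eps$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm sharp}}]
Choose distinct points of $\cO\setminus F$ whose set of accumulation points is $F$. Surround them by disjoint balls $B^l\subset\cO$, $l\geq1$, with radii tending to zero. Every neighborhood of a point of $F$ then contains infinitely many $B^l$. In $B^l$ we use the coefficients of Lemma \ref{lem ball} with $\delta=\delta_02^{-l}$. Elsewhere we put $a=1$ and $\sigma=0$.

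If $q<\infty$, let $G:=\sum_llG_{B^l}$. Then $G\in L^q(\Omega)$, and $E\|u\|^q_{L^2(Q)}<\infty$ by Lemma \ref{lem lin}(a). Fix $t$ and apply Lemma \ref{lem ball}(b) to $u/l$. By the Borel--Cantelli lemma, almost surely $\sup_{B^l}u(t)\geq l/2$ for all large $l$. This proves (i).

If $q=\infty$, let $G:=\sup_lG_{B^l}$. Then $0\leq u\leq1$, and almost surely $\sup_{B^l}u(t)\geq1/2$ for all large $l$. So $u(t)\geq1/2$ almost everywhere on $F\setminus\Sigma(u(t))$. By Lemma \ref{lem lin}(a),
$$E|F\setminus\Sigma(u(t))|\leq4E\|u(t)\|^2_{L^2(\bT)}\leq4|\bT|\delta_0.$$
This is at most $\eta$ if $\delta_0$ is small.
\end{proof}

\subsection{The size of the singular set}

We now take $a=1/2$ and $|\sigma|\leq\eps$, so that \eqref{super} holds for every $\varrho\in(1,\eps^{-2})$.

\begin{thm}\label{thm dim}
Let $\eps\in(0,1/2]$, and let $B\Subset\cO$ be a ball. Consider \eqref{lin} with $T_1=T$, $a=1/2$, $|\sigma|\leq\eps$ and $0\leq G\leq1$, so that $0\leq u\leq1$.

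{\rm(i)} If $n\geq3$, there are such $\sigma$ and $G$, and $T_0>0$, for which almost surely
$$\dim\Sigma(u(t))\geq n-2\qquad\text{for every }t\in[0,T_0].$$

{\rm(ii)} If $n=2$, there is a sequence of such equations whose solutions satisfy, for all $\alpha\in(0,1)$ and $\delta>0$,
$$\lim_{N\to\infty}\int_0^{T/2}\|u_N(t)\|^\delta_{C^\alpha(B)}\,dt=\infty\qquad\text{almost surely}.$$
\end{thm}

The proof uses the Feynman--Kac formula in the following form.

\begin{lem}\label{lem FK}
In the setting of Theorem \ref{thm dim}, assume that each spatial derivative of $\sigma$ is bounded. For each $(t,x)$ there are, on an extension of the probability space, a probability $\widetilde P$ equal to $P$ on $\sF_t$ and a process $X$ with $X_t=x$ such that
$$u(t,x)=\widetilde E[G\,|\,\sF_t].$$
Under $\widetilde P$, each of the processes $X_\tau-x$ and
$$\widetilde W_\tau:=W_\tau-W_t-\int_t^\tau\dv\sigma(t',X_{t'})\,dt',\qquad\tau\geq t,$$
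is a standard Brownian motion independent of $\sF_t$.
\end{lem}

\begin{proof}
Let $W'$ be an independent Brownian motion in $\bR^n$, and solve
$$dX=\sigma(\tau,X)\big(dW-\dv\sigma(\tau,X)\,d\tau\big)+(I-\sigma\sigma^*)^{1/2}(\tau,X)\,dW'.$$
Let the density of $\widetilde P$ be the stochastic exponential of $\int_t^\cdot\dv\sigma(\tau,X_\tau)\,dW_\tau$. The theorems of Girsanov and L\'evy give the assertions on $\widetilde W$ and $X$. Differentiating the equation shows that $u$ and $v$ lie in Sobolev spaces of every order in $x$ (see \cite{DQT}). So the It\^o--Wentzell formula applies, and it gives $du(\tau,X_\tau)=v\,d\widetilde W+\nabla u\cdot dX$. Thus $u(\tau,X_\tau)$ is a bounded $\widetilde P$-martingale.
\end{proof}

A particle $X$ therefore produces a drift in $W$ wherever $\dv\sigma\neq0$, and adapted coefficients can detect this drift. We use this to pass one bit of information about the starting point from an arbitrarily small scale up to the terminal value.

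\begin{proof}[{\bf Proof of Theorem \ref{thm dim}}]
\textbf{Step 1. A tree.} The generations are indexed by a finite or infinite range of integers $k\geq k_0$. The construction depends on large integers $l_k$ and on decreasing lengths $\rho_k$, whose ratios are powers of $2$. Put
$$K_k:=l_k^{1/4},\qquad d_k:=4^{l_k}\rho_k,\qquad N_k:=(\rho_k/\rho_{k+1})^2.$$
We require $d_k\leq\rho_{k-1}$.

A node $w$ of generation $k$ has a center $x_w$ and a time $t_w$. Its \emph{territory} is the ball $B_{d_k/2}(x_w)$. Its \emph{waiting interval} and its \emph{window} are
$$I_w:=[t_w-\rho_k^2,t_w],\qquad J_w:=[t_w+\rho_k^2,\,t_w+4^{l_k}\rho_k^2].$$
Nodes come in families. The members of a family of generation $k$ have a common time. Their centers are $d_k$-separated points of a ball of radius $\rho_{k-1}$. A family consists of one \emph{seed}, one \emph{mute} and $m_kN_k$ \emph{relays}, where $m_k\geq1$ is an integer. In the last generation, if there is one, there are no relays. There is room for all these nodes if
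\begin{equation}\label{room}
m_kN_k+2\leq c_n(\rho_{k-1}/d_k)^n,
\end{equation}
where $c_n>0$ depends only on $n$.

There is a single family of generation $k_0$. Its ball is concentric with $B$, and its waiting interval is $[0,T_0]$ with $T_0:=\rho_{k_0}^2$. We take $\rho_{k_0-1}$ so small that its territories lie in $B$ and its window ends before $T/2$.

Each relay $w$ of generation $k$ is the parent of one family, whose centers lie in $B_{\rho_k}(x_w)$. To assign the times, divide the common waiting interval of a family of generation $k$ into $N_k$ intervals of length $\rho_{k+1}^2$. Each of them is given to $m_k$ of the relays, as the waiting interval of their children.

The territories of all descendants of $w$ lie in $B_{2\rho_k}(x_w)$, and their windows end before $J_w$ begins. Two nodes neither of which descends from the other have disjoint territories. Thus the cylinders $J_w\times B_{d_k/2}(x_w)$ are pairwise disjoint.

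\medskip
\textbf{Step 2. The coefficient.} Put $\Lambda_k:=l_k\log4$ and $h_k:=n\eps\Lambda_k/(4K_k)$. A family of generation $k$ \emph{fires} if
$$\int_{J_w}\frac{dW_\tau}{\sqrt{\tau-t_w}}>h_k,$$
where $w$ is any of its members. A seed is always \emph{active} and a mute never is. A relay is active exactly when the family of its children fires. This is known before its own window begins.

Fix $\psi\in C_c^\infty(B_2;\bR^n)$ with $|\psi|\leq1$ and $\psi(z)=z/2$ for $|z|\leq1$. Define
$$\sigma(\tau,x):=\eps\sum_w1_{\{w\text{ is active}\}}1_{J_w}(\tau)\,\psi\Big(\frac{x-x_w}{K_k\sqrt{\tau-t_w}}\Big),$$
where $k$ is the generation of $w$. For large $l_k$ each term is supported in the corresponding cylinder. So $\sigma$ is predictable and $|\sigma|\leq\eps$. Call the set
$$\big\{(\tau,x):\ \tau\in J_w,\ |x-x_w|<K_k\sqrt{\tau-t_w}\big\}$$
the \emph{core} of $w$. In it,
\begin{equation}\label{core}
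\dv\sigma=1_{\{w\text{ is active}\}}\frac{n\eps}{2K_k\sqrt{\tau-t_w}}.
\end{equation}
Let $G$ be the indicator of the event that the family of generation $k_0$ fires.

\medskip
\textbf{Step 3. Transmission.} We claim that there are $C_4,c_4>0$, depending only on $n$ and $\eps$, with the following property. If
\begin{equation}\label{error}
C_4\sum_kl_ke^{-c_4\sqrt{l_k}}\leq\tfrac14,
\end{equation}
then almost surely, for every $k$, every node $w$ of generation $k$ and all $t\in I_w$, we have almost everywhere in $B_{\rho_k}(x_w)$
\begin{equation}\label{bit}
u(t)\geq\tfrac34\ \text{ if $w$ is a seed},\qquad u(t)\leq\tfrac14\ \text{ if $w$ is a mute}.
\end{equation}
By Lemma \ref{lem lin}(c) and the continuity of paths in $L^2$, it is enough to prove this when the sum defining $\sigma$ is cut off after a finite number of generations that includes $k$. Lemma \ref{lem FK} then applies.

Start $X$ at $(t,x)\in I_w\times B_{\rho_k}(x_w)$. Let $w_k=w$, and let $w_j$ be its ancestor of generation $j<k$. Then $t\in I_{w_j}$ and $|x-x_{w_j}|\leq2\rho_j$ for all $j\leq k$. Consider the event that, for every $j\leq k$,
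\begin{equation}\label{event}
(\tau,X_\tau)\text{ lies in the core of $w_j$ for all }\tau\in J_{w_j},\qquad\Big|\int_{J_{w_j}}\frac{d\widetilde W_\tau}{\sqrt{\tau-t_{w_j}}}\Big|<h_j.
\end{equation}
For $\tau\in J_{w_j}$ we have $\tau-t\leq2(\tau-t_{w_j})$, and leaving the core requires $|X_\tau-x|\geq(K_j-2)\sqrt{\tau-t_{w_j}}$. Split the window into $2l_j$ pieces, on each of which $\tau-t_{w_j}$ doubles. The maximal inequality for Brownian motion then bounds the probability of leaving the core by $Cl_je^{-cK_j^2}$. The integral in \eqref{event} is centered Gaussian with variance $\Lambda_j$, and $h_j^2/\Lambda_j\geq c\eps^2\sqrt{l_j}$. So, by \eqref{error}, the event has $\widetilde P$-probability at least $3/4$ given $\sF_t$.

On this event, \eqref{core} gives
$$\int_{J_{w_j}}\frac{dW_\tau}{\sqrt{\tau-t_{w_j}}}=2h_j1_{\{w_j\text{ is active}\}}+\int_{J_{w_j}}\frac{d\widetilde W_\tau}{\sqrt{\tau-t_{w_j}}}.$$
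Hence the family of $w_j$ fires exactly when $w_j$ is active. Going up the tree, we find that $G=1$ if $w$ is a seed and $G=0$ if $w$ is a mute. Lemma \ref{lem FK} now yields \eqref{bit}.

\medskip
\textbf{Step 4. The case $n\geq3$.} Take $\rho_k:=2^{-k^3}$ and $l_k:=k$, with infinitely many generations and $k_0$ large. Then \eqref{error} holds. Moreover,
$$(\rho_{k-1}/d_k)^n=2^{3nk^2+O(k)},\qquad N_k=2^{6k^2+O(k)}.$$
So \eqref{room} holds with integers $m_k=2^{3(n-2)k^2+O(k)}$.

Fix $t\in[0,T_0]$. In the first family, choose a subinterval containing $t$ and keep the $m_{k_0}$ relays to which it was given. Do the same in the families of their children, and so on. The closed balls $\overline{B_{2\rho_k}(x_w)}$ of the kept relays are nested and define a Cantor set $\mathcal C_t$. Each of them contains the balls in \eqref{bit} of a seed and of a mute whose waiting interval contains $t$. So the oscillation of $u(t)$ on it is at least $1/2$. It follows that $\mathcal C_t\subset\Sigma(u(t))$.

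The natural probability measure on $\mathcal C_t$ gives each ball of generation $k$ the mass
$$\prod_{j\leq k}m_j^{-1}=2^{-(n-2)k^3+O(k^2)}=\rho_{k+1}^{\,n-2+o(1)}.$$
A ball of radius $r\in[\rho_{k+1},\rho_k]$ meets at most one ball of generation $k$, so its mass is at most $r^{n-2+o(1)}$. The mass distribution principle gives $\dim\mathcal C_t\geq n-2$.

\medskip
\textbf{Step 5. The case $n=2$.} Fix a small $\rho_0$. For large $N$ use the generations $k=1,\dots,N$, with
$$l_k:=N,\qquad m_k:=1,\qquad\rho_{k-1}/\rho_k:=2^{3N(N+1-k)}.$$
Then \eqref{error} holds. So does \eqref{room}, because $(\rho_{k-1}/d_k)^2=4^NN_k$ for $k<N$, while $\rho_{N-1}/d_N=2^N$. Furthermore,
$$T_0=\rho_0^22^{-6N^2},\qquad\rho_{N-1}\leq\rho_02^{-N^3}.$$
Every $t\in[0,T_0]$ lies in the waiting interval of a family of generation $N$. By \eqref{bit}, the solution $u_N(t)$ has oscillation at least $1/2$ on a ball of radius $2\rho_{N-1}$. Therefore, almost surely,
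$$\int_0^{T/2}\|u_N(t)\|^\delta_{C^\alpha(B)}\,dt\geq c\,2^{\alpha\delta N^3-6N^2},$$
with $c>0$ independent of $N$. The right side tends to infinity.
\end{proof}

\end{document}
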